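# On the Low Temperature Singularity of the 3d ±1 Ising Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $3d$ Ising spin glass with $\pm1$ couplings and 6, 18 or 26 neighbors. We prove that it is singular at some temperature. Either a correlation length is unbounded near a positive $T$, or it diverges at $T=0$ with an exponent not smaller than $2/3$. At $T=0$, on all large lattices, the dependence of a bond on distant couplings decays no faster than the inverse square of the distance. We do not prove that the singularity lies at positive $T$.

## 1. Introduction

Marinari, Parisi and Ritort [1] simulated the three dimensional $\pm1$ spin glass with 26 neighbors. Their data could be fitted by a power singularity at $T_c\simeq3.27$, and equally by an essential singularity at $T=0$.

Later simulations favor a finite $T$ transition [2, 3]. For the nearest neighbor model the Janus collaboration quotes $T_c=1.1019(29)$ and $\nu=2.562(42)$ [4]. Proofs are far behind, and an ordering transition has not been established for the short range model in any finite dimension. Recent rigorous work covers the high temperature region and the percolation of two-replica clusters in $d\ge7$ [5], a Migdal–Kadanoff lattice [6], and the limit of large dimension [7]. With continuous couplings the ground state of a finite sample is unique up to reversal, and several glassy properties at $T=0$ have been proved [8].

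For $\pm1$ couplings even the alternative considered in [1] rests on an assumption, because there is a third possibility. The ground state is highly degenerate, and the system could remain a paramagnet, with a bounded correlation length, down to $T=0$ included. This happens for discrete couplings on diluted and hierarchical lattices [9, 10]. It also happens on a connected, undiluted, periodic $3d$ lattice, as we will see. To our knowledge no length has been proved to diverge, at any temperature, in the cubic $\pm1$ model.

We exclude the third possibility, both for the model of [1] and for the nearest neighbor model. We prove three things.

- At every temperature, the specific heat and the sensitivity of a bond to boundary conditions cannot both be small.
- A correlation length $\xi$ is therefore unbounded. If it stays finite for $T>0$, it reaches at least a constant times $T^{-2/3}$ somewhere between $T$ and $2T$.
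- At $T=0$, on every large periodic lattice, a rule that reads only the couplings within distance $L$ of a bond misjudges its rigidity with probability at least $c/L^2$.

These results fall short of proving $T_c>0$. They concern correlations of bond variables, and they do not show that the overlap susceptibility diverges.

Our starting point is known: on a lattice of odd side the domain wall energy of the $\pm1$ model cannot vanish (see [10]). Turning such a parity into an obstruction to short range behavior follows the logic of the Lieb–Schultz–Mattis theorem [11] and of its extension to disordered quantum magnets [12]. Parity also gives power law bounds for local rules that color a lattice [13]. What we add is the thermal form of the obstruction, and a construction that removes the need for odd sides.

Section 2 defines the model and the observables. Section 3 treats lattices of odd side at all temperatures. Section 4 treats arbitrary large lattices at $T=0$, and section 5 contains our conclusions.

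## 2. The Model and the Observables

The spins $\sigma_x=\pm1$ sit on a cubic lattice with periodic boundary conditions. Two sites interact when their Euclidean distance is at most $r$, with $r=1,\sqrt2$ or $\sqrt3$. The coordination number is $z=6,18$ or $26$, and the last case is the model of [1]. All other distances below are in the maximum norm.

From each pair $\pm v$ of displacements between neighbors we keep one, with $v_3\ge0$. A bond is then written uniquely as $b=(x,v)$. It joins its *base* $x$ to $x+v$, and we set $\sigma_b=\sigma_x\sigma_{x+v}$. The Hamiltonian is

$$
H_J=-\sum_b J_b\,\sigma_b , \tag{1}
$$

with independent couplings equal to $\pm1$ with probability $1/2$. Brackets denote the Gibbs average at $T=1/\beta$, and a bar denotes the disorder average. At $T=0$ the Gibbs measure is uniform on the ground states. The number $\phi$ of displacements with $v_3=1$ is $1$, $5$ or $9$. It will be essential that $z$ is even and $\phi$ is odd.

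We use two elementary facts.

*Gauge invariance.* For a set $K$ of sites, let $\partial K$ be the set of bonds with exactly one end in $K$. Reversing the couplings in $\partial K$ is equivalent to reversing the spins in $K$. It changes neither the energy spectrum nor any of the averages $J_b\langle\sigma_b\rangle$.

*Parity.* Since $z$ is even, a spin flip changes the energy by a multiple of 4. Hence, for every spin configuration,

$$
H_J(\sigma)\equiv-\sum_bJ_b \pmod 4 . \tag{2}
$$

Reversing an odd number of couplings shifts this residue by 2.

On the $n^3$ lattice we call $u_n$, $S_n$ and $C_n$ the disorder averaged energy, entropy and specific heat per spin. They satisfy

$$
T^2C_n=\frac{\overline{\operatorname{Var}H_J}}{n^3}=-\frac{du_n}{d\beta},\qquad
\frac{dS_n}{d\beta}=\beta\,\frac{du_n}{d\beta},\qquad 0\le S_n\le\log2 , \tag{3}
$$

where Var is the thermal variance. At $T=0$ we set $T^2C_n=0$.

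Now let $n=2L+3$ with $L\ge1$. The *seam* $\Sigma_k$ consists of the $\phi n^2$ bonds with $x_3=k$ and $v_3=1$. Reversing their couplings imposes antiperiodic boundary conditions. Different values of $k$ give gauge equivalent samples, since $\Sigma_k\cup\Sigma_{k'}$ is the boundary of a slab. Let $\tilde J$ be $J$ reversed on $\Sigma_{L+1}$, the seam farthest from the origin. The *twist response* is

$$
\delta_n=\frac2z\sum_v\overline{\bigl|\langle\sigma_{(0,v)}\rangle_J-\langle\sigma_{(0,v)}\rangle_{\tilde J}\bigr|}\ . \tag{4}
$$

We also use a worst case version of the point-to-set correlation [14]. Let $\Lambda_L=[-L,L]^3$, and let $\langle\cdot\rangle^\tau$ be the Gibbs average in $\Lambda_L$ with the outer spins fixed to $\tau$. We define

$$
\rho_n=\frac2z\sum_v\overline{\max_\tau\langle\sigma_{(0,v)}\rangle^\tau-\min_\tau\langle\sigma_{(0,v)}\rangle^\tau}\ . \tag{5}
$$

No bond of $\Sigma_{L+1}$ touches $\Lambda_L$. Both expectations in (4) are therefore averages over $\tau$ of the same function $\langle\sigma_{(0,v)}\rangle^\tau$, so $\delta_n\le\rho_n$.

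The *correlation length* $\xi(T)$ is the smallest odd $n\ge5$ such that

$$
\delta_m\le\frac1{z\,m^3}\qquad\text{for all odd } m\ge n . \tag{6}
$$

It is infinite if there is no such $n$. The *point-to-set length* $\hat\xi\ge\xi$ is defined in the same way with $\rho_m$.

The threshold in (6) matters little when the decay is exponential. If $\delta_m\le Ae^{-m/\ell}$ with $A,\ell\ge1$, the bound $m^3e^{-m/2\ell}\le11\ell^3$ gives $\xi\le2+2\ell\log(11zA\ell^3)$. At high temperature both lengths are bounded. Indeed a neighbor changes the conditional probability of a spin by at most $\tanh\beta$, and for $z\tanh\beta<1$ Dobrushin's comparison theorem [15] gives $\rho_n\le4(z\tanh\beta)^L$.

## 3. Finite Size Inequalities

If the periodic and antiperiodic samples look locally alike, their mean energies must be close. By (2) their energy levels interlace, so the means can be close only if the energy fluctuates.

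**Theorem 1.** *For every odd $n\ge5$ and every $T\ge0$,*

$$
\frac z2\,\delta_n+T^2C_n\ \ge\ \frac2{n^3}\ . \tag{7}
$$

*Proof.* Let $W$ be a random variable with values in $c+4\mathbb Z$. Let $\mu$ be its mean, and let $\Delta\le2$ be the distance of $\mu$ from $c+4\mathbb Z$. Choose $a\in c+4\mathbb Z$ with $a\le\mu\le a+4$. Averaging the inequality $(W-a)(W-a-4)\ge0$ gives

$$
\operatorname{Var}W\ge(\mu-a)(a+4-\mu)=\Delta(4-\Delta)\ge2\Delta . \tag{8}
$$

The seam has an odd number $\phi n^2$ of bonds. By (2), $H_J$ and $H_{\tilde J}$ take values in two such progressions at distance 2 from each other. Applying (8) to both, we find for every sample

$$
\bigl|\langle H_J\rangle_J-\langle H_{\tilde J}\rangle_{\tilde J}\bigr|\ \ge\ 2-\tfrac12\bigl(\operatorname{Var}H_J+\operatorname{Var}H_{\tilde J}\bigr). \tag{9}
$$

The left side is at most

$$
\sum_b\bigl|J_b\langle\sigma_b\rangle_J-\tilde J_b\langle\sigma_b\rangle_{\tilde J}\bigr| . \tag{10}
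$$

By gauge invariance, in each term of (10) we may move the seam to height $x_3+L+1$, where $x$ is the base of $b$. By translation invariance the disorder average of (10) is then $zn^3\delta_n/2$. Since $J$ and $\tilde J$ have the same law, the average of (9) is (7). ∎

The specific heat cannot stay large over a long range of $\beta$, because there is only $\log2$ of entropy per spin to release. This forces $\xi$ to grow.

**Theorem 2.** *The correlation length is infinite at $T=0$. For every $T>0$,*

$$
\xi(T)\ge\Bigl(\frac5T\Bigr)^{1/3},\qquad
\sup_{T\le T'\le2T}\xi(T')\ge\Bigl(\frac3{4T^2}\Bigr)^{1/3}. \tag{11}
$$

*Proof.* At $T=0$, (7) gives $\delta_n\ge4/(zn^3)$ for all odd $n\ge5$, so (6) never holds. For $T>0$, (6) and (7) give

$$
T^2C_n\ge\frac3{2n^3}\qquad\text{for every odd } n\ge\xi(T). \tag{12}
$$

For the first bound take $n=\xi(T)$, assumed finite, and suppose that $n^3<5\beta$. Then $\beta>25$. All excitation energies $w$ are at least 4, and $w^2e^{-\beta w}$ is decreasing in that range. Calling $E_0$ the ground state energy, we have for every sample

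$$
\operatorname{Var}H_J\le\langle(H_J-E_0)^2\rangle\le2^{n^3}\,16\,e^{-4\beta}\le16\,e^{-(4-5\log2)\beta}<\tfrac32 .
$$

This contradicts (12).

For the second bound let $n$ be the supremum, assumed finite, and put $B=1/(2T)$. Then (12) holds, with this one value of $n$, for all $\beta\in[B,2B]$. By (3),

$$
\log2\ge S_n(B)-S_n(2B)\ge\frac3{2n^3}\int_B^{2B}\beta\,d\beta=\frac{9B^2}{4n^3}\ .
$$

Hence $n^3\ge3B^2=3/(4T^2)$. ∎

We can now state the alternative. Define

$$
T_*=\inf\Bigl\{T>0:\ \sup_{T'\ge T}\xi(T')<\infty\Bigr\},
$$

which is finite by the high temperature bound of section 2.

**Corollary.** *Exactly one of the following holds.*

1. *$T_*>0$, and $\xi$ is unbounded in every neighborhood of $T_*$.*
2. *$T_*=0$, and $\xi$ is finite for $T>0$ and diverges as $T\to0$ according to (11). If $\xi=T^{-\nu+o(1)}$, then $\nu\ge2/3$.*

For the point-to-set length we can do better, and use only infinite volume quantities. Take an odd $n\ge5$ and any $n'\ge n$. Given the couplings that touch $\Lambda_L$, the mean of $\sigma_{(0,v)}$ lies between the two extremes in (5) on both the $n^3$ and the $n'^3$ lattice. Therefore

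$$
|u_{n'}-u_n|\le\frac z2\,\rho_n . \tag{13}
$$

Wherever $\hat\xi$ is finite, the limit $u(\beta)=\lim_n u_n(\beta)$ thus exists.

**Theorem 3.** *Let $\beta_2-\beta_1\ge1$, and suppose that the supremum $n$ of $\hat\xi$ over $\beta\in[\beta_1,\beta_2]$ is finite. Then*

$$
n^3\,\bigl(u(\beta_1)-u(\beta_2)\bigr)\ge\tfrac12(\beta_2-\beta_1). \tag{14}
$$

*If $n_k$ is the supremum of $\hat\xi$ over $\beta\in[2^k,2^{k+1}]$, and $1/\infty=0$, then*

$$
\sum_{k\ge0}\frac{4^k}{n_k^3}\le2\log2 . \tag{15}
$$

*In particular $T^{2/3}\sup_{T'\ge T}\hat\xi(T')\to\infty$ as $T\to0$.*

*Proof.* Since $n\ge\hat\xi\ge\xi$ on the whole interval, we can integrate (12). This gives

$$
u_n(\beta_1)-u_n(\beta_2)\ge\frac{3(\beta_2-\beta_1)}{2n^3}\ .
$$

By (13), $|u-u_n|\le1/(2n^3)$ at both ends. The left side of (14) is thus at least $\frac32(\beta_2-\beta_1)-1$, and (14) follows.

On any $m^3$ lattice, (3) implies

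$$
\sum_k2^k\bigl(u_m(2^k)-u_m(2^{k+1})\bigr)\le\log2 ,
$$

and all the terms are nonnegative. We keep finitely many terms with $n_k<\infty$ and let $m\to\infty$. By (14) each of them has a limit at least $4^k/(2n_k^3)$, which proves (15).

Finally, for $2^{k+1}\le\beta<2^{k+2}$ we have $\sup_{T'\ge T}\hat\xi(T')\ge n_k$ and $\beta^2\le16\cdot4^k$. The terms of (15) tend to zero, which gives the last assertion. ∎

Equation (14) bears on the essential singularities considered in [1]. Suppose that $\hat\xi$ is finite at all $T>0$ and that the energy is activated, $u(\beta)-u(\infty)\le Ae^{-g\beta}$ with $g>0$, as the gap in the spectrum would suggest. Then $\hat\xi$ reaches $(2A)^{-1/3}e^{g\beta/3}$ in $[\beta,\beta+1]$. A power law divergence at $T=0$ is therefore incompatible with an activated energy.

## 4. Large Lattice Results and Discussion

One could suspect that section 3 only detects a defect that odd sides force into the sample. The large lattice of [1], for example, has even sides. We now show that the obstruction is present in the bulk of any periodic lattice, with no change of boundary conditions. In this section $T=0$, and the three sides are arbitrary integers, all at least $m$.

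Let $J^b$ be $J$ with the coupling of $b$ reversed, and define

$$
s_b(J)=\tfrac12\bigl(E_0(J^b)-E_0(J)\bigr). \tag{16}
$$

The reversal changes the energy of each configuration by $\pm2$, so $|s_b|\le1$. By (2), $s_b$ is odd, so $s_b=\pm1$. It equals $-1$ exactly when some ground state violates $b$. Thus $s_b=+1$ means that $b$ is satisfied in all ground states, and so belongs to the rigid lattice of [16].

A *rule of radius $L$* is a $\pm1$ valued function $g$ of the couplings whose base lies in $\Lambda_L$. The error of the best rule, in the worst direction, is

$$
\varepsilon_L=\max_v\,\min_g\ \mathbb P\bigl(s_{(0,v)}\ne g\bigr). \tag{17}
$$

**Theorem 4.** *For every $L\ge0$ with $6L+9\le m$,*

$$
\varepsilon_L\ge\frac1{612\,\phi\,(L+1)^2}\ . \tag{18}
$$

The proof compares four samples, which differ by the deletion of two perpendicular planes of sites. A local rule gives an odd answer at each of the two places where the line common to these planes pierces the surface of a box. Gauge invariance would require the two answers to cancel, but they are independent.

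*Proof.* Fix a best rule $g_v$ for each $v$, and put $M=L+1$. We work in a window of $\mathbb Z^3$ of side $6L+9$, which embeds in the lattice and contains all the bonds read by the rules below. We order the bonds lexicographically by their base, and then by a fixed order of the $v$. This order is translation invariant.

*A sum rule.* Take a box $K$, and reverse the couplings of $\partial K$ one at a time in this order. Let $J^{[b]}$ be the sample just before $b$ is reversed. By gauge invariance the final ground state energy equals the initial one, so

$$
\sum_{b\in\partial K}s_b(J^{[b]})=0 .
$$

For $b=(x,v)$, let $t_b$ be the rule $g_v$, translated to $x$ and evaluated on $J^{[b]}$. Each $J^{[b]}$ is uniformly distributed, so $t_b\ne s_b(J^{[b]})$ with probability at most $\varepsilon_L$. Hence

$$
\mathbb P\Bigl(\sum_{b\in\partial K}t_b\ne0\Bigr)\le|\partial K|\,\varepsilon_L . \tag{19}
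$$

*Four samples.* Let $\omega(i,j,k;v)$ be independent fair signs. Let $p_1$ be the identity on $\mathbb Z$. Let $p_0(i)=i$ for $i\ge1$ and $p_0(i)=i-1$ for $i\le0$, so that $p_0$ skips the value 0. For $\alpha,\gamma\in\{0,1\}$ we give the site $x$ the *label*

$$
\bigl(p_\alpha(x_1),\,p_\gamma(x_2),\,x_3\bigr).
$$

In the sample $(\alpha,\gamma)$, a bond $(x,v)$ of the window carries the sign $\omega$ indexed by $v$ and by the label of $x$. The remaining couplings are drawn independently. Each of the four samples then has the correct law.

Let $K^{\alpha\gamma}$ be the set of sites with labels in $[-2M,2M]^2\times[1,2L+1]$. It is a box of sides $4M+\alpha$, $4M+\gamma$ and $2L+1$. We define

$$
Y=\sum_{\alpha,\gamma}(-1)^{\alpha+\gamma}\sum_{b\in\partial K^{\alpha\gamma}}t_b^{\alpha\gamma}\ . \tag{20}
$$

*Cancellation.* Whether a bond $(x,v)$ occurs in (20), and the value of its $t_b$, depend only on $v$ and on two sets of local data. These are the couplings based within distance $L$ of $x$, and the set of sites within distance $M$ of $x$ that belong to the box. Both are determined by $\omega$ and by the labels within distance $M$ of $x$.

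Let $x$ have label $(i,j,k)$ with $|i|>M$. The first labels within distance $M$ of $x$ are then $i-M,\dots,i+M$, both for $\alpha=0$ and for $\alpha=1$. The two corresponding terms of (20) are equal and enter with opposite signs. The same argument, with $\gamma$ in place of $\alpha$, applies when $|j|>M$. Only the terms with $|i|,|j|\le M$ remain.

*The remaining terms.* For such a base, all sites within distance $M$ have their first two labels in $[-2M,2M]$. Their membership in the box is decided by their height alone. The remaining bonds therefore have $v_3=1$ and height $x_3=0$ or $x_3=2L+1$. Accordingly we write

$$
Y=Y_{\rm bot}+Y_{\rm top}\ .
$$

A term of $Y_{\rm bot}$ reads couplings based at heights $-L,\dots,L$. The reversed ones among them are those with $x_3=0$ and $v_3=1$ that precede its own bond. A term of $Y_{\rm top}$ reads heights $L+1,\dots,3L+1$, with the same pattern of reversals shifted upward by $2L+1$. Thus $Y_{\rm bot}$ and $Y_{\rm top}$ are the same function of two disjoint families of signs. They are independent and identically distributed.

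The number of terms in $Y_{\rm bot}$ is

$$
\phi\sum_{\alpha,\gamma}(2M+\alpha)(2M+\gamma)=\phi\,(4M+1)^2 ,
$$

which is odd. Each term is $\pm1$, so $Y_{\rm bot}$ never vanishes. If $p$ is the probability that it is positive, then $Y_{\rm bot}$ and $Y_{\rm top}$ have opposite signs with probability $2p(1-p)\le1/2$. Hence

$$
\mathbb P(Y\ne0)\ge\tfrac12 . \tag{21}
$$

*Counting.* A box of sides $k_1,k_2,k_3$ has at most $2\phi(k_1k_2+k_1k_3+k_2k_3)$ boundary bonds. For our four boxes the total is at most

$$
2\phi\bigl[(8M+1)^2+4(8M+1)(2L+1)\bigr]\le306\,\phi M^2 .
$$

If $Y\neq0$, at least one of the four inner sums in (20) is nonzero. By (19) and (21), $1/2\le306\,\phi M^2\varepsilon_L$, which is (18). ∎

The bound is uniform in the size of the lattice, so it survives in any infinite volume limit of the joint law of $(J,s)$. It can also be written for a two point function. Let

$$
R(y)=\sum_{v,w}\mathbb P\Bigl(s_{(0,v)}(J^{(y,w)})\ne s_{(0,v)}(J)\Bigr) \tag{22}
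$$

measure how often reversing a coupling at $y$ changes the rigidity of a bond at the origin.

**Corollary.** *For $m\ge9$ and $6L+9\le m$,*

$$
\sum_{|y|>L}R(y)\ge\frac1{306\,\phi\,(L+1)^2}\ ,\qquad
\sum_y|y|^2R(y)\ge\frac1{306\,\phi}\,\log\frac{m-3}6\ . \tag{23}
$$

*Proof.* Take the direction $v$ that attains the maximum in (17). Let $p$ be the probability that $s_{(0,v)}=1$, given the couplings based in $\Lambda_L$. Redrawing all the other couplings changes $s_{(0,v)}$ with probability

$$
\overline{2p(1-p)}\ \ge\ \overline{\min(p,1-p)}=\varepsilon_L .
$$

Now redraw them one at a time. Every intermediate sample is uniformly distributed, and each step is a reversal with probability $1/2$. A union bound gives $\varepsilon_L\le\frac12\sum_{|y|>L}R(y)$, which is the first inequality.

For the second, we write

$$
\sum_y|y|^2R(y)=\sum_{L\ge0}(2L+1)\sum_{|y|>L}R(y) .
$$

We keep the terms with $6L+9\le m$, use $2L+1\ge L+1$, and bound the harmonic sum from below by a logarithm. ∎

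The second moment of the response thus diverges with the size of the lattice.

These conclusions do depend on the lattice. Replace each bond of the nearest neighbor lattice by a chain of three squares, joined at opposite corners, and put independent $\pm1$ couplings on all edges. The new lattice is connected, periodic and three dimensional. All its coordination numbers are even, but so is the number of edges per cell that cross a plane.

Consider one square, with junction spins $\sigma,\sigma'$. Summing over its two other spins gives the weight

$$
4\cosh\beta(J_1\sigma+J_2\sigma')\ \cosh\beta(J_3\sigma+J_4\sigma') .
$$

If the square is frustrated, this equals $4\cosh2\beta$ whatever $\sigma$ and $\sigma'$ are. A chain can thus couple its ends only if none of its squares is frustrated, which has probability $1/8$. There are at most $6\cdot5^{k-1}$ self avoiding paths of $k$ chains from a given site. The influence of a boundary $k$ chains away is therefore $O\bigl((5/8)^k\bigr)$, uniformly in $T\ge0$. On this lattice the third possibility is realized.

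## 5. Conclusions

The two scenarios that [1] fitted to data, a singularity at finite $T$ and a singularity at $T=0$, are the only ones for the correlation length (6). The $3d$ $\pm1$ spin glass is not a paramagnet with short range correlations at $T=0$. If it is one at all positive temperatures, its correlation length diverges, with an exponent of at least $2/3$ when the exponent exists. Both $\delta_n$ and $R(y)$ can be measured, so (7) and (23) can also serve as exact checks on simulations.

The main question of [1] remains without a proof. Our arguments do not distinguish spin glass order from a critical point at $T=0$, or from a state that breaks translation invariance. For this reason they give no lower bound on the overlap susceptibility. Nor should parity alone be expected to produce a growth of $\xi$ faster than a power. It is also present in $2d$, where the entropy of large excitations is believed to cut off the order at a length that is a power of $1/T$ [17]. A proof that $T_*>0$ will have to show that in three dimensions the cost of a domain wall grows with its size.
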